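# Optimal preparation and a sharp limit to the Mpemba effect under Newton cooling with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos has conjectured that, under the time-delayed Newton cooling law, no preparation produces a larger Mpemba effect than the synchronous two-reservoir protocol. The conjecture is proved here without any restriction on the number of quenches or temperature crossings, and the maximizer is shown to be unique. The proof covers every cooling law with a bounded, nonnegative, nonincreasing memory kernel that relaxes without overshoot. The effect is then optimized over the cooling law itself. Its magnitude is always below $M_*\simeq0.148$ times the reservoir-temperature range, where $M_*$ is an explicit constant that cannot be lowered. For a single delay, the largest magnitude is $0.084$ to three decimals. Finally, two-reservoir preparations, with possibly unequal waiting times, are shown to remain optimal for nonlinear delayed cooling.

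## 1. Introduction

In the Mpemba effect (ME), the hotter of two samples overtakes the colder one while both relax in the same bath [1,2]. This requires the samples to retain information that their present temperatures do not reveal. The size of the effect is therefore limited both by the memory of the material and by how well a preparation can exploit that memory.

The time-delayed Newton law is a simple setting in which to study these limits. Santos introduced the two-reservoir protocol for this law and found when it produces a crossover [3]. He later analyzed finite-rate quenches [4] and the Descartes protocol [5]. In Ref. [6], he showed semi-analytically that the synchronous two-reservoir protocol is the best one with at most two quenches and a common waiting time. On the basis of numerical tests of other schedules, he conjectured that it is optimal among all bounded histories with at most one crossing. The conjecture and the multiple-crossing case were left open.

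Related optimization problems have been solved in other models. For a driven granular gas, Ríos-Monje et al. [7] showed that the initial cooling rate is extremized by relaxing at one extreme of the driving and then switching to the other. Degro et al. [8] maximized the Kovacs hump over two-step protocols of a generalized Langevin equation, using overlap identities built on the linear-response formula of Prados and Brey [9]. Their kernel has the opposite sign to the one considered here. Exponential kernels of both signs are discussed in Ref. [10].

The present paper proves the conjecture of Ref. [6] in a stronger form. For a given initial temperature gap, the two-reservoir protocol minimizes the temperature difference at every later time, and it does so for a whole class of memory kernels. We then determine the exact supremum of the effect over all kernels and all protocols. The same argument gives sharp bounds on the initial gap that can be reversed and on the Kovacs hump.

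Several tools are classical. The comparison between protocols is the Neyman–Pearson argument [11], and the iteration in the Appendix comes from the oscillation theory of delay equations [12]. The log-concavity that it yields is known for scale functions of Lévy processes [13] and is related to the positivity results of Ref. [14]. All the properties needed are proved below.

Sections 2 and 3 specify the protocols and the model. Section 4 compares an arbitrary protocol with the two-reservoir one, and Sec. 5 settles the conjecture. Section 6 derives the limit common to all kernels and treats nonlinear cooling. Section 7 summarizes the results and their scope.

## 2. Protocols

Two identical samples, $\mathrm X=\mathrm A,\mathrm B$, are exposed to measurable bath histories satisfying

$$
T_{\rm cold}\le T_{\rm b}^{\rm X}(t)\le T_{\rm hot}\quad(t<0),\qquad T_{\rm b}^{\rm X}(t)=T_{\rm cold}\quad(t>0). \tag{1}
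$$

Following Ref. [6], we assume $T_{\rm A}(0)>T_{\rm B}(0)$ and define

$$
\Delta(t)=\frac{T_{\rm A}(t)-T_{\rm B}(t)}{T_{\rm hot}-T_{\rm cold}},\qquad \text{Magnitude}=\min\Big(\Delta(0),\,-\inf_{t\ge0}\Delta(t)\Big). \tag{2}
$$

An ME occurs if $\Delta$ takes a negative value at some $t>0$. Any number of crossings is allowed.

The two-reservoir protocol with waiting times $w_{\rm A}$ and $w_{\rm B}$ is

$$
T_{\rm b}^{\rm A}:\ T_{\rm hot}\xrightarrow{t=-w_{\rm A}}T_{\rm cold},\qquad
T_{\rm b}^{\rm B}:\ T_{\rm cold}\xrightarrow{t=-w_{\rm B}}T_{\rm hot}\xrightarrow{t=0}T_{\rm cold}. \tag{3}
$$

It is synchronous if $w_{\rm A}=w_{\rm B}=w$.

## 3. The model

We consider the cooling law

$$
\dot T(t)=-[T(t)-T_{\rm b}(t)]+\int_0^\infty ds\,k(s)\,\dot T(t-s). \tag{4}
$$

The kernel $k\ge0$ is bounded, integrable, nonincreasing, right-continuous, and not identically zero. It describes a tendency of the sample to keep changing as it did in the recent past.

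Write $k(s)=\nu((s,\infty))$, where $\nu$ is a positive measure on $(0,\infty)$ of mass $k_0=k(0)$. Then Eq. (4) becomes

$$
\dot T(t)=T_{\rm b}(t)-(1-k_0)T(t)-\int\nu(ds)\,T(t-s). \tag{5}
$$

The time-delayed law $\dot T(t)=T_{\rm b}(t)-T(t-\tau)$ of Refs. [3–6] corresponds to $k=\mathbf 1_{[0,\tau)}$. Multiple and continuously distributed delays are also included.

Let $\mathcal E(t)$ be the normalized relaxation function after a single quench, with $\mathcal E=1$ for $t\le0$. Let $G=-\dot{\mathcal E}$ for $t\ge0$. If $*$ denotes convolution on $[0,t]$, Eq. (4) gives

$$
G=\mathcal E+k*G,\qquad \mathcal E(t)=1-\int_0^t ds\,G(s). \tag{6}
$$

Thus $G$ is the unique locally bounded solution of the Volterra equation $G=1+(k-1)*G$. Convolving this equation with a locally bounded function $f$ and using uniqueness, we obtain

$$
\dot\phi=-\phi+k*\dot\phi+f,\quad\phi(0)=0\qquad\Longrightarrow\qquad\phi=G*f. \tag{7}
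$$

We call $k$ *admissible* if the sample does not overshoot, that is, if $\mathcal E(t)>0$ for all $t$. The Appendix proves the following properties.

**(P1)** The kernel is admissible if and only if the equation

$$
\kappa=1-k_0+\int\nu(ds)\,e^{\kappa s},\qquad\text{equivalently}\qquad\int_0^\infty ds\,k(s)e^{\kappa s}=1-\kappa^{-1}, \tag{8}
$$

has a positive root. From now on $k$ is admissible and $\kappa$ is the smallest such root.

**(P2)** One has $G(t)=\exp(-\int_0^tr)$, where $r$ is bounded, nondecreasing, and tends to $\kappa$. Moreover, $\mathcal E$ decreases strictly from $1$ to $0$ on $[0,\infty)$.

**(P3)** Let $s_0=\inf\operatorname{supp}\nu$ be the shortest delay. Then $r$ is constant on $[0,s_0)$, and $r(t_1)<r(t_2)$ whenever $0\le t_1<t_2$ and $t_2>s_0$.

For a single delay, Eq. (8) reads $\kappa=e^{\kappa\tau}$, so admissibility means $\tau\le e^{-1}$.

By Eq. (7) and $\int_0^\infty G=1$, a sample equilibrated before some finite time has the temperature

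$$
T(t)=\int_0^\infty ds\,G(s)\,T_{\rm b}(t-s). \tag{9}
$$

We use the same formula to define $T$ for preparations of infinite duration.

The departure from exponential relaxation is measured by

$$
\Gamma(t,w)=\mathcal E(t)\mathcal E(w)-\mathcal E(t+w),\qquad t,w\ge0. \tag{10}
$$

This is also the depth of the Kovacs hump after a waiting time $w$, in units of the first temperature jump [3,9]. At fixed $w$, Eq. (6) gives

$$
\partial_t\Gamma=G(t+w)-G(t)\mathcal E(w)=-\Gamma+k*\partial_t\Gamma+\int_0^w ds'\,k(t+s')G(w-s').
$$

Since $\Gamma(0,w)=0$, Eq. (7) yields

$$
\Gamma(t,w)=\int_0^t ds\int_0^w ds'\,G(t-s)\,G(w-s')\,k(s+s'). \tag{11}
$$

In particular, $\Gamma(t,w)>0$ for $t,w>0$.

## 4. Conditions for the Mpemba effect

Define

$$
u(s)=\frac{T_{\rm b}^{\rm A}(-s)-T_{\rm b}^{\rm B}(-s)}{T_{\rm hot}-T_{\rm cold}}\in[-1,1].
$$

Equation (9) then gives

$$
\Delta(t)=\int_0^\infty ds\,G(t+s)\,u(s),\qquad t\ge0. \tag{12}
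$$

Hence $\Delta$ is continuous and $|\Delta(t)|\le\mathcal E(t)\to0$. The synchronous two-reservoir protocol has $u_w(s)=\operatorname{sgn}(s-w)$, and its difference function is

$$
\Delta_w(t)=2\mathcal E(t+w)-\mathcal E(t). \tag{13}
$$

Take any protocol with initial gap $\Delta(0)=\delta\in(0,1]$. Choose the unique $w\ge0$ with $\mathcal E(w)=(1+\delta)/2$, so that $\Delta_w(0)=\delta$. By (P2), the ratio

$$
\rho(t,s)=\frac{G(t+s)}{G(s)}=\exp\Big(-\int_s^{s+t}r\Big) \tag{14}
$$

is nonincreasing in $s$. The equality of the initial gaps means that $\int_0^\infty G\,(u-u_w)=0$. Therefore

$$
\Delta(t)-\Delta_w(t)=\int_0^\infty ds\,G(s)\,[\rho(t,s)-\rho(t,w)]\,[u(s)-u_w(s)]\ge0. \tag{15}
$$

The inequality holds because both brackets are nonnegative for $s<w$ and both are nonpositive for $s>w$.

It remains to decide when $\Delta_w$ changes sign. We have

$$
\dot\Delta_w(t)=G(t)\,[1-2\rho(w,t)], \tag{16}
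$$

where the bracket is nondecreasing in $t$ and tends to $1-2e^{-\kappa w}$. If $\kappa w\le\ln2$, then $\Delta_w$ decreases to zero and is never negative. If $\kappa w>\ln2$, it falls to a negative minimum and then rises to zero, crossing zero exactly once. For a single delay, this threshold for $\Delta_w$ was found in Ref. [3]. Equation (15) turns it into a statement about all protocols.

**Result 1.** *For every admissible kernel and every protocol with $\Delta(0)=\delta>0$,*

$$
\Delta(t)\ge\Delta_w(t)\quad\text{for all }t\ge0,\qquad\text{where }\mathcal E(w)=\frac{1+\delta}{2}. \tag{17}
$$

*Some protocol with initial gap $\delta$ produces an ME if and only if*

$$
\delta<2\mathcal E(\kappa^{-1}\ln2)-1. \tag{18}
$$

At a fixed initial gap, the synchronous two-reservoir protocol thus gives the earliest crossover, the deepest reversal, and the largest time-integrated reversal simultaneously.

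## 5. Maximizing the Mpemba effect

### 5.1. The optimal protocol

Let

$$
D(w)=\sup_{t\ge0}\,[\mathcal E(t)-2\mathcal E(t+w)]\ge0
$$

be the depth of the reversal of $\Delta_w$. This function is nondecreasing, and it is continuous because $G$ is bounded. Where $D>0$, the supremum is attained, so $D$ is strictly increasing there.

Define $w_{1/2}$ by $\mathcal E(w_{1/2})=1/2$. Then $D(0)=0$, while $D(w_{1/2})=2\sup_t\Gamma(t,w_{1/2})>0$ by Eq. (11). On the same interval, $2\mathcal E(w)-1$ decreases strictly from $1$ to $0$. There is therefore exactly one $\widetilde w\in(0,w_{1/2})$ with

$$
2\mathcal E(\widetilde w)-1=D(\widetilde w)\equiv M>0. \tag{19}
$$

By Eq. (17), the magnitude of any protocol is at most $\min\big(2\mathcal E(w)-1,D(w)\big)$. This quantity equals $M$ at $w=\widetilde w$ and is smaller for every other $w$.

To prove uniqueness, suppose that a protocol has magnitude $M$. Then $w=\widetilde w$, and at some time $t_{\rm m}>0$,

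$$
-M=\Delta(t_{\rm m})\ge\Delta_{\widetilde w}(t_{\rm m})\ge-M.
$$

Thus $t_{\rm m}$ minimizes $\Delta_{\widetilde w}$, and the integrand in Eq. (15) vanishes almost everywhere for $t=t_{\rm m}$.

We claim that $t_{\rm m}+\widetilde w>s_0$. Otherwise, by (P3), the bracket in Eq. (16) would be constant on $[0,t_{\rm m}]$. It vanishes at $t_{\rm m}$, so $\Delta_{\widetilde w}$ would be constant on that interval. This is impossible, since $\Delta_{\widetilde w}$ goes from $M$ to $-M$.

Property (P3) now gives $\partial_s\ln\rho(t_{\rm m},s)=r(s)-r(s+t_{\rm m})<0$ almost everywhere near $s=\widetilde w$. The first bracket in Eq. (15) is therefore nonzero for all $s\ne\widetilde w$, which forces $u=u_{\widetilde w}$ almost everywhere. Finally, $u=\pm1$ requires the two baths to be at opposite extremes, so both histories are determined.

**Result 2.** *For every admissible kernel, the largest magnitude over all protocols (1) is the number $M$ in Eq. (19). Up to changes on a set of times of measure zero, the only maximizer is the synchronous two-reservoir protocol with waiting time $\widetilde w$.*

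The maximizer has a finite preparation interval and a single crossing, so it belongs to the class considered in Ref. [6]. Taking $k=\mathbf 1_{[0,\tau)}$ proves the conjecture made there.

The same bound controls every later reversal. Any time $t_1\ge0$ may be taken as the end of the preparation, with the labels A and B exchanged if necessary. Hence

$$
\min\big(|\Delta(t_1)|,|\Delta(t_2)|\big)\le M\qquad\text{if }0\le t_1<t_2\text{ and }\Delta(t_1)\Delta(t_2)<0. \tag{20}
$$

### 5.2. Dependence on the memory kernel

Different kernels are best compared at equal temperatures. For $0<p\le p'\le1$, define

$$
g(p)=G(\mathcal E^{-1}(p)),\qquad\theta(p,p')=\int_p^{p'}\frac{dv}{g(v)},
$$

so that $\theta$ is the time needed to cool from $p'$ to $p$. With $p=\mathcal E(t)$ and $q=\mathcal E(w)$, Eqs. (6) and (11) become

$$
g(p)=p+\int_p^1dp'\,k\big(\theta(p,p')\big),\qquad
\Gamma=\int_p^1dp'\int_q^1dq'\,k\big(\theta(p,p')+\theta(q,q')\big). \tag{21}
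$$

Because $k$ is nonincreasing, both right-hand sides are nondecreasing in $g$. They are also nondecreasing in $k$.

Iterate the first equation starting from $g_0(p)=p$. The iterates increase and are bounded by $1+k_0$. By right-continuity of $k$, their limit solves the equation. Under the change of variable $t=\theta(p,1)$, this limit gives a solution of Eq. (6), so by uniqueness it is $g$.

Enlarging $k$ pointwise enlarges every iterate. It therefore enlarges $g$, and hence $\Gamma$ at fixed $p$ and $q$. Since

$$
\Delta_w(t)=(2q-1)\,p-2\Gamma, \tag{22}
$$

the attainable depth at each initial gap $2q-1$ cannot decrease. Neither can $M$.

For a single delay, the largest value is consequently reached at $\tau=e^{-1}$. To evaluate it, we use the solution of Eq. (6) on $[0,3\tau]$,

$$
\mathcal E(t)=1-t+\tfrac12(t-\tau)_+^2-\tfrac16(t-2\tau)_+^3.
$$

Introduce a parameter $z$, and put $t_\times=2\tau-(1-z)^2$ and $w=\tau+z-t_\times$. If $0<t_\times\le z\le\tau$, substitution gives $\Delta_w(t_\times)=0$. The minimum lies at $t_\times+\tau$, because $\dot\Delta_w(t)=-\Delta_w(t-\tau)$ for $t\ge\tau$. Thus

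$$
\Delta_w(0)=1-2w+(w-\tau)^2,\qquad D(w)=\tau-\tau^2-2\tau z+\tfrac13z^3+\tfrac12t_\times^2.
$$

For $\tau=e^{-1}$ and $z=0.2166$, one has $t_\times=0.122043\ldots$ and $w=0.462436\ldots$. The two expressions are then $0.084068\ldots$ and $0.084013\ldots$. They vary with $w$ in opposite directions, so $M$ lies between them.

**Result 3.** *Among admissible kernels, $M$ is nondecreasing under pointwise increase of $k$. For the time-delayed law, $M$ is nondecreasing in $\tau$, and its value at $\tau=e^{-1}$ lies between $0.08401$ and $0.08407$.*

## 6. Cooling laws beyond the linear single-delay case

### 6.1. A limit common to all kernels

Result 3 does not locate the supremum over all kernels, since admissible kernels need not be comparable and $k_0$ can be arbitrarily large. We now compare all of them with the critically damped relaxation function

$$
\mathcal E_*(x)=(1+x)e^{-x}.
$$

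The first step is to bound $\Gamma(t,w)$ by a product of one-time quantities. Define

$$
H(t)=\frac{\mathcal E(t)-e^{-\kappa t}}{\kappa},\qquad f(t)=\int_0^\infty ds'\,k(t+s')e^{\kappa s'}\ge0. \tag{23}
$$

By Eq. (8), the function $\phi=e^{-\kappa t}$ obeys $\dot\phi=-\phi+k*\dot\phi-\kappa f$. Subtracting this from $\dot{\mathcal E}=-\mathcal E+k*\dot{\mathcal E}$ and using Eq. (7), we find $H=G*f\ge0$.

Since $r\le\kappa$, we have $G(w-s')\le G(w)e^{\kappa s'}$. Equation (11) then gives $\Gamma(t,w)\le G(w)H(t)$. By symmetry, also $\Gamma(t,w)\le G(t)H(w)$. Multiplying the two bounds,

$$
\Gamma(t,w)\le\sqrt{Q(t)Q(w)},\qquad Q\equiv GH. \tag{24}
$$

The second step is a differential inequality for $Q$ that does not involve the kernel. By (P2), the ratio

$$
\frac{H(t)}{G(t)}=\int_0^tds\,f(s)\exp\Big(\int_{t-s}^tr\Big)
$$

is nondecreasing, so $\dot GH\le G\dot H$ almost everywhere. Equation (23) and the arithmetic–geometric mean inequality give

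$$
\dot H=\mathcal E-\kappa H-\kappa^{-1}G\le\mathcal E-2\sqrt Q.
$$

The locally Lipschitz function $Q$ therefore satisfies, almost everywhere,

$$
\dot Q\le2G\dot H\le2G\big(\mathcal E-2\sqrt Q\big). \tag{25}
$$

The third step is to solve the corresponding equality. Define $x(t)\ge0$ by $\mathcal E(t)=\mathcal E_*(x)$, and let $Q_*=x^2e^{-2x}$. For $t>0$ we have $G=xe^{-x}\dot x$, and so

$$
\dot Q_*=2G\,(1-x)e^{-x}=2G\big(\mathcal E-2\sqrt{Q_*}\big). \tag{26}
$$

Subtracting Eq. (25),

$$
\frac{d}{dt}(Q_*-Q)\ge-\frac{4G}{\sqrt{Q_*}+\sqrt Q}\,(Q_*-Q),
$$

where the coefficient is continuous on $(0,\infty)$. As $t\to0$, we have $\mathcal E=1-t+o(t)$, which gives

$$
Q_*=2t+o(t),\qquad Q=(1-\kappa^{-1})t+o(t).
$$

Thus $Q_*-Q$ is positive for small $t>0$. By Grönwall's inequality, it is positive for all $t>0$.

Now let $t,w>0$, with $\mathcal E(t)=\mathcal E_*(x)$ and $\mathcal E(w)=\mathcal E_*(y)$. Equation (24) yields

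$$
\Gamma(t,w)<xy\,e^{-x-y},\qquad\text{that is,}\qquad\mathcal E(t+w)>\mathcal E_*(x+y). \tag{27}
$$

In the language of reliability theory, this is a comparison in the superadditive order [15].

Combining Eqs. (17) and (27), every protocol with $0<\Delta(0)<1$ satisfies, for $t>0$,

$$
\Delta(t)>2\mathcal E_*(x+y)-\mathcal E_*(x)=(a-bx)e^{-x}, \tag{28}
$$

where

$$
a=2(1+y)e^{-y}-1=\Delta(0),\qquad b=1-2e^{-y}.
$$

A crossing requires $b>0$, that is, $y>\ln2$. This is equivalent to $\Delta(0)<\ln2$. The case $\Delta(0)=1$ has no crossing, by Eq. (17).

For $b>0$, the minimum over $x$ of the right-hand side of Eq. (28) is $-be^{-1-a/b}$. It equals $-a$ when $a/b=\eta$, where $\eta e^\eta=e^{-1}$. This occurs at the unique positive root $y_*$ of

$$
2(1+\eta+y_*)e^{-y_*}=1+\eta, \tag{29}
$$

and the corresponding value of $a$ is

$$
M_*=\frac{\eta\,y_*}{1+\eta+y_*}\simeq0.148\qquad(\eta\simeq0.2785,\ y_*\simeq1.452). \tag{30}
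$$

If $\Delta(0)<M_*$, the magnitude is below $M_*$ by definition. If $\Delta(0)\ge M_*$, then $y\le y_*$, and Eq. (28) gives

$$
\Delta(t)>2\mathcal E_*(x+y_*)-\mathcal E_*(x)\ge-M_*.
$$

A negative infimum of $\Delta$ is attained, so the magnitude is again strictly below $M_*$. Equation (27) also gives $\Gamma<e^{-2}$, since $xe^{-x}\le e^{-1}$.

To see that these bounds are sharp, take

$$
k_n(s)=(n-1)^2e^{-n^2s},\qquad n>1.
$$

Equation (8) has the double root $\kappa=n$, so $k_n$ is admissible. Laplace transformation of Eq. (6) gives

$$
\mathcal E(t)=[1+(n-1)t]\,e^{-nt}. \tag{31}
$$

Hence $\mathcal E(x/n)\to\mathcal E_*(x)$ uniformly in $x\ge0$ as $n\to\infty$. The magnitude of the two-reservoir protocol with $w=y_*/n$ therefore tends to $M_*$. For the same kernels, the threshold in Eq. (18) is $(1-n^{-1})\ln2$, and $\max\Gamma=(1-n^{-1})^2e^{-2}$.

**Result 4.** *For every admissible kernel:*

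1. *every protocol has magnitude strictly below $M_*$;*
2. *no protocol with $\Delta(0)\ge\ln2$ produces an ME;*
3. *the Kovacs hump (10) satisfies $\Gamma<e^{-2}$.*

*None of the three constants can be lowered.*

### 6.2. Nonlinear cooling

Finally, consider

$$
\dot T(t)=-F\big(T(t-\tau),T_{\rm b}(t)\big), \tag{32}
$$

where $F$ is continuously differentiable on $[T_{\rm cold},T_{\rm hot}]^2$ and

$$
F(T,T)=0,\qquad0<\partial_1F\le L,\qquad\partial_2F\le0,\qquad L\tau\le e^{-1}. \tag{33}
$$

An example is radiative cooling, $F=\sigma(T^4-T_{\rm b}^4)$, with $T_{\rm cold}>0$ and $L=4\sigma T_{\rm hot}^3$. We assume that each sample is in equilibrium before some finite time. Outside the temperature interval, we extend $F$ continuously so that it is constant in its first argument.

Let $T$ and $\widehat T$ be the solutions for the histories $T_{\rm b}$ and $\widehat T_{\rm b}$. Their difference $\phi=T-\widehat T$ obeys

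$$
\dot\phi(t)=-c(t)\,\phi(t-\tau)+j(t). \tag{34}
$$

Here $c\in[0,L]$ is a difference quotient of $F$ in its first argument, and

$$
j(t)=F\big(\widehat T(t-\tau),\widehat T_{\rm b}(t)\big)-F\big(\widehat T(t-\tau),T_{\rm b}(t)\big)
$$

is zero or has the sign of $T_{\rm b}-\widehat T_{\rm b}$.

The Green function of Eq. (34) is $\mathcal G(t,s)=\exp[-\int_s^tdt'\,R(t',s)]$ for $t\ge s$, where $R$ solves

$$
R(t,s)=\mathbf 1_{\{t\ge s+\tau\}}\,c(t)\exp\Big[\int_{t-\tau}^tdt'\,R(t',s)\Big].
$$

To construct $R$, iterate this equation from zero. The iterates increase, and they are bounded by $eL$ because $Le^{eL\tau}\le eL$. Each iterate is nonincreasing in $s$, and so is the limit. Thus $\mathcal G>0$, and for $t\ge0$ the ratio $\varrho_t(s)=\mathcal G(t,s)/\mathcal G(0,s)$ is nondecreasing in $s\le0$.

Variation of constants gives

$$
\phi(t)=\int_{-\infty}^tds\,\mathcal G(t,s)\,j(s). \tag{35}
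$$

No boundary term survives. Indeed, in the remote past either $\phi=0$, or $c$ is a positive constant and $\mathcal G(t,s)$ decays exponentially as $s\to-\infty$.

Applying Eq. (35) with a constant solution $\widehat T$ shows that all sample temperatures stay in $[T_{\rm cold},T_{\rm hot}]$. By Eq. (33), a sample quenched from one extreme to the other then moves monotonically and converges to the bath temperature. Given a protocol with $T_{\rm A}(0)>T_{\rm B}(0)$, we can therefore choose $w_{\rm A}$ and $w_{\rm B}$ so that the temperatures $\widehat T_{\rm X}$ of protocol (3) satisfy $\widehat T_{\rm X}(0)=T_{\rm X}(0)$.

For sample A, we have $j\le0$ before $-w_{\rm A}$, $j\ge0$ on $(-w_{\rm A},0)$, and $j=0$ afterward. Since $\phi(0)=0$, it follows for $t\ge0$ that

$$
\phi(t)=\int_{-\infty}^0ds\,\mathcal G(0,s)\,[\varrho_t(s)-\varrho_t(-w_{\rm A})]\,j(s)\ge0.
$$

For sample B, the same argument applies with $w_{\rm B}$ and with the signs of $j$ reversed.

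**Result 5.** *Under Eqs. (32) and (33), for every protocol there is a two-reservoir protocol with the same two temperatures at $t=0$ such that $\widehat T_{\rm A}(t)\le T_{\rm A}(t)$ and $\widehat T_{\rm B}(t)\ge T_{\rm B}(t)$ for all $t\ge0$. Its magnitude is therefore at least as large.*

## 7. Conclusions

The synchronous two-reservoir protocol is the unique maximizer of the ME under time-delayed Newton cooling. This proves the conjecture of Ref. [6] and removes its single-crossing assumption. The mechanism is the log-concavity of the response function: the earlier a change of the bath occurred, the faster its remaining influence fades. The hotter sample should therefore receive its heat as early as possible, and the colder sample as late as possible.

The same protocol is optimal for every admissible kernel, and the effect remains limited however the kernel is chosen. The supremum of its magnitude is $M_*\simeq0.148$, approached in the critically damped limit, compared with about $0.084$ for a single delay. A measured magnitude above $M_*$, or a reversal of an initial gap above $\ln2$ times the reservoir range, would exclude every admissible law of the form (4).

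These conclusions do not cover kernels that are negative or nonmonotonic, or relaxation with overshoot. For nonlinear laws, the optimization has been reduced to two waiting times, which are not claimed to coincide. It remains open whether the single delay $\tau=e^{-1}$ is the best kernel among those with $k_0\le1$.

## Appendix. Properties of the response function

Let

$$
\chi(\lambda)=1-k_0-\lambda+\int\nu(ds)\,e^{\lambda s}=1-\lambda+\lambda\int_0^\infty ds\,k(s)e^{\lambda s},
$$

so that Eq. (8) is $\chi(\kappa)=0$. We have $\chi(0)=1$, and $\chi$ is continuous on $[0,\lambda]$ whenever $\chi(\lambda)<\infty$.

*Necessity in (P1).* Suppose that $\mathcal E>0$. Iterating Eq. (6) gives $G\ge\mathcal E$. Put $h=G/\mathcal E\ge1$ for $t\ge0$, and $h=0$ for $t<0$. Equation (5) gives

$$
h(t)=1-k_0+\int\nu(ds)\exp\Big(\int_{t-s}^th\Big),\qquad t\ge0.
$$

Let $\ell=\liminf_{t\to\infty}h(t)\ge1$. If $\ell=\infty$, then $\mathcal E$ decays faster than any exponential, so $\int_0^\infty e^{\lambda t}G\,dt$ is finite for all $\lambda$. The inequality $G\ge k*G$ would then imply $\int_0^\infty ke^{\lambda s}ds\le1$ for all $\lambda$, which is impossible. Hence $\ell<\infty$, and Fatou's lemma gives $\chi(\ell)\le0$. Thus $\chi$ has a positive root.

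*Sufficiency in (P1), and (P2).* Let $\kappa$ be the smallest positive root. Equation (8) gives $\int_0^\infty k<1$, so $\chi>0$ on $(-\infty,0]$. Thus $\kappa$ is the smallest real root. For $t\ge0$, define $r_0=1-k_0$ and

$$
r_{n+1}(t)=1-k_0+\int_{(0,t]}\nu(ds)\exp\Big(\int_{t-s}^tr_n\Big). \tag{A1}
$$

By induction, each $r_n$ is nondecreasing in $t$, and $r_n\le r_{n+1}\le\kappa$. The limit $r$ is a bounded, nondecreasing fixed point of Eq. (A1). That equation also shows that $r$ is right-continuous. Dominated convergence gives $\chi(r(\infty))=0$, so $r(\infty)=\kappa$.

The function $\exp(-\int_0^tr)$ equals $1$ at $t=0$ and satisfies, almost everywhere,

$$
\dot G(t)=-(1-k_0)G(t)-\int_{(0,t]}\nu(ds)\,G(t-s).
$$

Integration gives $G=1+(k-1)*G$, so this function is $G$. It is positive and decays exponentially. Letting $t\to\infty$ in Eq. (6) gives $\mathcal E(\infty)=0$. Hence $\mathcal E(t)=\int_t^\infty G>0$.

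*Property (P3).* Constancy on $[0,s_0)$ follows directly from Eq. (A1). Suppose that $r(t_1)=r(t_2)$ with $t_1<t_2$ and $t_2>s_0$. By right-continuity, we may lower $t_1$ to the first time at which $r$ takes this value. Then

$$
0=\int_{(0,t_1]}\nu(ds)\Big[e^{\int_{t_2-s}^{t_2}r}-e^{\int_{t_1-s}^{t_1}r}\Big]+\int_{(t_1,t_2]}\nu(ds)\,e^{\int_{t_2-s}^{t_2}r}.
$$

The first integrand is strictly positive, because $r$ is nondecreasing and is strictly smaller before $t_1$ than on $[t_1,t_2]$. The second is also strictly positive. Since $\nu((0,t_2])>0$, this is a contradiction.
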